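\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{sublemma}{Lemma}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorems}{Main Theorems}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\AD}{\mathrm{AD}}
\newcommand{\GCH}{\mathrm{GCH}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\E}{\mathrel{E}}
\newcommand{\U}{\mathrel{U}}
\newcommand{\restrict}{\upharpoonright}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Universal $\omega_1$-like models of set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fuchs, Gitman and Hamkins found counterexamples among the $\omega_1$-like models to the Hamkins embedding theorems for countable models of set theory. We prove that the embedding phenomenon can nevertheless extend to these models. Under $\PFA$, every countable model of $\ZFC$ or $\PA$ has an $\omega_1$-like elementary end-extension into which every $\omega_1$-like model of set theory embeds. The existence of such a universal model is independent of $\ZFC+\mathrm{Con}(\ZFC)$. Relative to an inaccessible cardinal, it is consistent that transitive $\omega_1$-like models exist and all embed into $L_{\omega_1}$, and hence into one another. Under $\AD$, every well-orderable $\omega_1$-like model embeds into its own constructible universe. We also answer two questions of Fuchs, Gitman and Hamkins and the first half of a third.
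\end{abstract}

\maketitle

\section{Introduction}

How much of the embedding phenomenon for countable models of set theory can survive at the first uncountable level? An \emph{embedding} of $\la M,\in^M\ra$ into $\la N,\in^N\ra$ is an injection $j$ satisfying $x\in^M y\longleftrightarrow j(x)\in^N j(y)$, with no further elementarity required. For countable models, Hamkins gave a complete account.

\begin{theorem}[Hamkins \cite{Ham}]\label{Hamkins}
The following hold for countable models of set theory.
\begin{enumerate}
\item Any two are comparable by embeddability.
\item $M$ embeds into $N$ exactly when $\Ord^M$ order-embeds into $\Ord^N$.
\item Each $M$ embeds into $L^M$.
\item If $N\models\PA$ is nonstandard, then every countable acyclic relation, and so every countable model of set theory, embeds into $\la\HF,\in\ra^N$.
\end{enumerate}
\end{theorem}

He asked \cite[question 37]{Ham} what happens for the \emph{$\omega_1$-like} models, the uncountable models whose rank initial segments are all countable. Fuchs, Gitman and Hamkins \cite{FGH} responded with counterexamples. From $\diamondsuit$ they built $2^{\omega_1}$ pairwise incomparable $\omega_1$-like models of $\ZFC$, as well as an $\omega_1$-like model of $\PA$ whose hereditarily finite sets are not universal. From a Mahlo cardinal they forced a transitive $\omega_1$-like model that does not embed into its own $L$. This left open whether any part of theorem~\ref{Hamkins} can be true of the $\omega_1$-like models. We shall show that a good deal of it can.

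Call a binary relation $\la X,E\ra$ of size at most $\omega_1$ \emph{thin} if each set $E_y=\{x\mid x\E y\}$ is countable and, for each countable $A\subseteq X$, there are only countably many traces $E_y\cap A$. Any relation that embeds into an $\omega_1$-like model is thin and acyclic, because the trace of $y$ on $V_\theta$ is coded by an element of $V_{\theta+1}$. Call an $\omega_1$-like model \emph{universal} if, conversely, every thin acyclic relation embeds into it. A universal model thus contains a copy of every $\omega_1$-like model of set theory.

\begin{maintheorems}\
\begin{enumerate}
\item If $\PFA$ holds, then every countable model of $\ZFC$ has a universal $\omega_1$-like elementary top-extension, and every countable model of $\PA$ has an $\omega_1$-like elementary end-extension $N$ for which $\HF^N$ is universal. The same conclusion can be forced over any model of $\GCH$.
\item If $\diamondsuit$ holds and $\ZFC$ is consistent, then no $\omega_1$-like model contains copies of all $\omega_1$-like models of $\ZFC$. Moreover, there are two incomparable $\omega_1$-like models of $\ZFC$ that embed into each other in a proper forcing extension.
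\item If there is an inaccessible cardinal, then in a forcing extension of $L$ there are transitive $\omega_1$-like models of $\ZFC$, and all of them embed into $L_{\omega_1}$. Statements (1)--(3) of theorem~\ref{Hamkins} then hold for these models.
\item An inaccessible cardinal also suffices to force a transitive $\omega_1$-like model of $\ZFC$ that does not embed into its own $L$. The consistency of $\ZFC$ suffices to force a nonstandard one.
\item If $\AD$ holds, then statements (2) and (3) of theorem~\ref{Hamkins} hold for all well-orderable $\omega_1$-like models of $\ZFC$.
\end{enumerate}
\end{maintheorems}

These are theorems~\ref{Universal}, \ref{Diamond}, \ref{Transitive}, \ref{Cohen} and \ref{Sharps} below. By (1) and (2), the existence of a universal $\omega_1$-like model is independent. By (3) and (4), so is the embedding theorem for transitive $\omega_1$-like models. The hypothesis there is optimal, since such a model exists only when $\omega_1$ is inaccessible in $L$. Statement (4) answers questions 9 and 10 of \cite{FGH}, and statement (2) answers the first half of their question 11. We do not settle their question 8, which asks whether $\diamondsuit$ is needed for the existence of an incomparable pair.

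The closest precedents for (1) are the theorems that $\PFA$ makes all Aronszajn trees club-isomorphic \cite{AS} and provides a universal Aronszajn line \cite{Moore}. Universal graphs on $\omega_1$ exist under CH and consistently without it \cite{ShU}, but they are not thin, and so they cannot be placed inside an $\omega_1$-like model. We shall instead define a single thin relation from Todorcevic's minimal walks \cite{Tod87,Walks} and force every other thin relation into it. The forcing uses systems of elementary submodels as side conditions, in the manner of \cite{Tod85,AM}.

\section{Thin relations, walks and other background}

To treat set theory and arithmetic together, let us identify a model of $\PA$ with its hereditarily finite sets. A \emph{model} will mean either such a structure or a model of $\ZFC$. In the arithmetic case the ordinals are the numbers, and top-extensions correspond to end-extensions. A model is \emph{nonstandard} if its ordinals are ill-founded, in which case they contain a copy of $\mathbb Q$ (see \cite{Fr} and \cite[theorem 5]{FGH}). In an $\omega_1$-like model, every countable set of elements is bounded in rank.

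Our first lemma shows that to embed a relation, it is essentially enough to interpret it. The device of labelling each set by one recognizable element comes from \cite{Ham}.

\begin{lemma}\label{Tags}
Let $N$ be an $\omega_1$-like model. Let $\la X,E\ra$ be partitioned into countable blocks $B_\nu$, for $\nu<\omega_1$, so that no point has a predecessor in a later block. Suppose that
\begin{enumerate}
\item there is $g:X\to\Ord^N$ with $g(x)<g(y)$ whenever $x\E y$ and $x,y$ lie in the same block; and
\item there are distinct tags $\tau_x\in N$ and a formula $\varphi$ such that $x\E y$ if and only if $N\models\varphi(\tau_x,\tau_y)$.
\end{enumerate}
Then $\la X,E\ra$ embeds into $N$.
\end{lemma}

\begin{proof}
Recursively choose $\mu_\nu\in\Ord^N$ above the ranks of the tags from $B_\nu$ and above all $\mu_{\nu'}+g(x)$ for $\nu'<\nu$ and $x\in B_{\nu'}$. For $x\in B_\nu$, put $r(x)=4\cdot(\mu_\nu+g(x))$. Then $\tau_x\in V_{r(x)}^N$, and $x\E y$ implies $r(x)+4\le r(y)$.

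Say that a set has \emph{label} $\sigma$ if it has a unique element of maximal rank and that element is an ordered pair with second coordinate $\sigma$. Working in $N$, let
$$j(y)=\{\la r(y),\tau_y\ra\}\cup\{u\in V_{r(y)}\mid u\text{ has a label }\sigma\text{ with }\varphi(\sigma,\tau_y)\}.$$
The displayed pair has rank $r(y)+2$. So $j(y)$ has rank $r(y)+3$ and label $\tau_y$, and $j$ is injective. If $x\E y$, then $j(x)\in V_{r(y)}$ and $\varphi(\tau_x,\tau_y)$, so $j(x)\in j(y)$. Conversely, suppose $j(x)\in j(y)$. Since $r(x)+3\ne r(y)+2$, the set $j(x)$ is not the displayed pair. Hence $\varphi(\tau_x,\tau_y)$, and so $x\E y$.
\end{proof}

Next we need to put prescribed information into an $\omega_1$-like model. We do so by arranging generic classes along a tree, an idea found in \cite{Sch,Kei}.

\begin{lemma}\label{Tree}
Let $M$ be a countable model, and let $m$ be $2$ or, if $M\models\ZFC$, possibly $\omega^M$. Let $T$ be a set of functions from countable ordinals into $m$, closed under restriction, whose levels $T_\alpha$ are nonempty and countable for all $\alpha<\omega_1$. Then $M$ has a nonstandard $\omega_1$-like elementary top-extension $N$ containing an increasing sequence of ordinals $a_\alpha$, for $\alpha<\omega_1$, and functions $b_t:a_\alpha\to m$, for $t\in T_\alpha$, such that $b_t(a_\beta)=t(\beta)$ for all $\beta<\alpha$.
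\end{lemma}

\begin{proof}
Over a countable model, call a countable family of functions $\Ord\to m$ \emph{generic} if every finite subfamily meets all parametrically definable dense classes in the corresponding power of the Cohen forcing $m^{<\Ord}$. Generic families exist below any prescribed conditions, and the expansion of the model by such a family satisfies replacement, respectively induction, in the expanded language. The expansion therefore has a proper countable elementary top-extension, by the Keisler--Morley and MacDowell--Specker theorems for countable languages \cite{KM,KS}.

Let $M_0$ be a countable nonstandard elementary top-extension of $M$, using \cite[lemma 3]{FGH} in the case of $\ZFC$. We build a continuous chain of elementary top-extensions $M_\alpha$, together with a generic family $\la X_t\mid t\in T_\alpha\ra$ over each $M_\alpha$, so that $X_t$ extends $X_{t\restrict\beta}$ and $X_t(a_\beta)=t(\beta)$ for $\beta<\alpha$.

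Given stage $\alpha$, let $\la M_{\alpha+1},X_t^*\ra_{t\in T_\alpha}$ be a proper countable elementary top-extension of $\la M_\alpha,X_t\ra_{t\in T_\alpha}$. Choose a new ordinal $a_\alpha$ and put $b_t=X_t^*\restrict a_\alpha$. For $t\in T_{\alpha+1}$, choose the $X_t$ generically over $M_{\alpha+1}$, with $X_t$ extending $b_{t\restrict\alpha}$ and taking the value $t(\alpha)$ at $a_\alpha$.

At a limit $\alpha$, take unions. To verify genericity, consider finitely many distinct $t_i\in T_\alpha$ and a definable dense class. Choose $\beta<\alpha$ so that the $t_i\restrict\beta$ are distinct and $M_\beta$ contains the parameters. The class is dense in $M_\beta$ by elementarity, so it is already met by the functions $X_{t_i\restrict\beta}$. Finally, let $N=\bigcup_\alpha M_\alpha$.
\end{proof}

Say that $N$ \emph{represents} $\la X,E\ra$ if there are $a,b:X\to N$, with $a$ injective, such that $x\E y\longleftrightarrow a(x)\in^N b(y)$. If $E$ is a thin relation on $\omega_1$, then lemma~\ref{Tree} applies to the tree of characteristic functions of the traces $E_y\cap\alpha$, and the resulting model represents $E$. Indeed, take $a(x)=a_x$ and $b(y)=b_t^{-1}\{1\}$, where $t$ is the characteristic function of $E_y$ on some $\alpha\supseteq E_y$.

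Let us turn to the walks. A \emph{walk system} consists of
\begin{itemize}
\item a sequence $\la C_\beta\mid\beta<\omega_1\ra$, with $C_{\beta+1}=\{\beta\}$ and $C_\beta$ club in $\beta$ for limit $\beta$;
\item a club $D$ of limit ordinals such that $C_\beta\cap\delta$ is bounded in $\delta$ whenever $\delta\in D$ and $\delta<\beta$; and
\item a function $h:\omega_1\to[\omega]^{<\omega}$ taking each value on a stationary set.
\end{itemize}
Such systems exist in $\ZFC$. For example, we may use \emph{ladders}, meaning that every $C_\beta$ has order type at most $\omega$. A walk system remains one in any proper forcing extension.

For $\alpha\le y<\omega_1$, the \emph{walk} from $y$ to $\alpha$ starts at $y$ and steps from $\beta$ to $\min(C_\beta\setminus\alpha)$ until it reaches $\alpha$. Let $\rho(\alpha,y)$ be the number of steps, which is the function $\rho_2$ of \cite{Walks}. For $\alpha<\alpha'\le y$, let $[\alpha,\alpha',y]$ be the last point of the common initial segment of the walks from $y$ to $\alpha$ and to $\alpha'$. This is a version of Todorcevic's square-bracket operation.

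For $\delta\in D$ and $\delta\le y$, let $\lambda(\delta,y)<\delta$ be the supremum of the union of the sets $C_\beta\cap\delta$, for $\beta\neq\delta$ on the walk from $y$ to $\delta$. If $\lambda(\delta,y)<\alpha<\delta$, then the walk from $y$ to $\alpha$ passes through $\delta$. Hence, whenever $\lambda(\delta,y)<\alpha<\delta$ and $\alpha<\alpha'<\delta$,
\begin{equation}\label{star}
\rho(\alpha,y)=\rho(\delta,y)+\rho(\alpha,\delta)\qquad\text{and}\qquad[\alpha,\alpha',y]=[\alpha,\alpha',\delta].\tag{$*$}
\end{equation}

Call $Z\subseteq\omega_1\times\omega_1$ \emph{wide} if the section $Z_\alpha=\{\alpha'\mid(\alpha,\alpha')\in Z\}$ is uncountable for uncountably many $\alpha$. The following facts are typical of the method of \cite{Walks}.

\begin{lemma}\label{Walk}
Let $A\prec H_{\omega_2}$ be countable and contain the walk system, and let $\gamma<\delta=A\cap\omega_1$.
\begin{enumerate}
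\item If $Z\in A$ is an uncountable subset of $\omega_1$, then $\rho(\varepsilon,\delta)$ is unbounded for $\varepsilon\in Z\cap(\gamma,\delta)$.
\item If $Z\in A$ is wide and $s\subseteq\omega$ is finite, then there is $(\alpha,\alpha')\in Z$ with $\gamma<\alpha<\alpha'<\delta$ and $h([\alpha,\alpha',\delta])=s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z^1$ be the set of limit points of $Z$ in $D$, and let $Z^{k+1}$ be the set of limit points of $Z^k$. These are clubs in $A$, so they all contain $\delta$. We claim that each $\eta\in Z^k$ is a limit of points $\varepsilon\in Z$ with $\rho(\varepsilon,\eta)\ge k$. This is clear for $k=1$. Given $\eta\in Z^{k+1}$, take $\eta'\in Z^k\cap\eta$ as large as desired, and take a large $\varepsilon\in Z\cap\eta'$ above $\lambda(\eta',\eta)$ with $\rho(\varepsilon,\eta')\ge k$. Then $\rho(\varepsilon,\eta)\geq k+1$ by \eqref{star}.

(2) For a club of $\eta\in D$, there are unboundedly many $\alpha<\eta$ for which $Z_\alpha$ is unbounded in $\eta$. By elementarity there is such an $\eta\in(\gamma,\delta)$ with $h(\eta)=s$. Choose such an $\alpha<\eta$ above $\gamma$ and $\lambda(\eta,\delta)$, and then choose $\alpha'\in Z_\alpha\cap\eta$ above $\min(C_\eta\setminus\alpha)$. The walks from $\eta$ to $\alpha$ and to $\alpha'$ differ at their first step, so \eqref{star} gives $[\alpha,\alpha',\delta]=[\alpha,\alpha',\eta]=\eta$.
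\end{proof}

We can now define the key relation $U$ of a walk system. Its points are the triples of countable ordinals and the pairs in $\omega_1\times\omega$. Its only instances are given by
$$(\xi,\alpha,\alpha')\U(y,n)\quad\longleftrightarrow\quad\xi<\alpha<\alpha'<y\ \text{ and }\ \rho(\xi,y)+n\in h([\alpha,\alpha',y]).$$
One should think of $\rho(\xi,y)+n$ as an address assigned to $(y,n)$ by $\xi$. The pair $(\alpha,\alpha')$ broadcasts a finite list of addresses, and by \eqref{star} it can be made to broadcast the same list to any finitely many $y$ lying above a given $\delta\in D$.

\begin{lemma}\label{Thin}
If the walk system uses ladders, then $U$ is thin, and for each $\gamma<\omega_1$ there are only countably many functions $\rho(\cdot,y)\restrict\gamma$.
\end{lemma}

\begin{proof}
Fix a limit $\delta<\omega_1$. For $y\ge\delta$, let $\beta_0>\dots>\beta_k=\delta$ be the walk from $y$ to $\delta$. The walk from $y$ to any $\alpha<\delta$ follows this one until the first $i<k$ for which $C_{\beta_i}$ meets $[\alpha,\delta)$, and then steps to $\min(C_{\beta_i}\setminus\alpha)<\delta$. If there is no such $i$, it passes through $\delta$. So $\rho(\cdot,y)\restrict\delta$ and the values $h([\alpha,\alpha',y])$ for $\alpha<\alpha'<\delta$ are determined by the finite list $\la(C_{\beta_i}\cap\delta,\,h(\beta_i))\mid i<k\ra$. The sets $C_{\beta_i}\cap\delta$ are finite, so there are only countably many such lists. There are also only countably many $y<\delta$, and each point has only countably many $U$-predecessors.
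\end{proof}

\section{Universal $\omega_1$-like models of set theory}

Fix a walk system, and let $E$ be a relation on $\omega_1$. A \emph{reduction} of $E$ to $U$ assigns to each $x<\omega_1$ a number $n_x$ and a triple $u_x=(\xi_x,\alpha_x,\alpha'_x)$, the triples being distinct, in such a way that for each $y$,
$$x\E y\ \longleftrightarrow\ u_x\U(y,n_y)\qquad\text{for all but finitely many $x$ with $\alpha_x'<y$.}$$

\begin{lemma}\label{Reduction}
Suppose that $E$ is a thin acyclic relation on $\omega_1$ with a reduction to $U$, and that the $\omega_1$-like model $N$ represents $U$. If $N$ is nonstandard, or if $N$ is transitive and $E$ is well-founded, then $E$ embeds into $N$.
\end{lemma}

\begin{proof}
Let $a,b$ represent $U$ in $N$. By altering $b(y,n_y)$ at finitely many elements, we obtain $b'(y)\in N$ such that $x\E y\longleftrightarrow a(u_x)\in^N b'(y)$ for all $x$ with $\alpha'_x<y$. Divide $\omega_1$ into countably infinite intervals $B_\nu$, using a club of ordinals closed under $x\mapsto\alpha_x'$ and under $E$-predecessors. If $x$ lies in an earlier block than $y$, then the equivalence just given applies, and $y\E x$ fails.

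Each block, being countable and acyclic, maps into $\mathbb Q$ so that $E$ is increasing. If $E$ is well-founded, it maps likewise into $\omega_1$. This gives hypothesis (1) of lemma~\ref{Tags}.

For hypothesis (2), fix an increasing sequence of ordinals $o_\nu$ in $N$, and enumerate each block as $B_\nu=\{x_{\nu,k}\mid k<\omega\}$. Give $x=x_{\nu,k}$ the tag
$$\tau_x=\la o_\nu,\ k,\ e,\ a(u_x),\ b'(x)\ra,\qquad\text{where } e=\{(i,i')\mid i,i'\le k\text{ and }x_{\nu,i}\E x_{\nu,i'}\}.$$
The table $e$ is a standard finite object, so it is available in $N$. From $\tau_x$ and $\tau_y$, the model $N$ can decide whether $x\E y$ as follows. It first compares the blocks. If they are equal, it consults the table with the larger index. If the block of $x$ is earlier, it tests whether $a(u_x)\in b'(y)$. If the block of $x$ is later, it answers no.
\end{proof}

The main work is to produce reductions. In order to iterate without large cardinals, we shall verify Shelah's $\aleph_2$-properness isomorphism condition, the \emph{p.i.c.}, in the following slightly strengthened form. Suppose that $A_0^*,A_1^*\prec H_\theta$ are countable and contain $\PP$, where $\theta$ is large, and that $\pi:A_0^*\cong A_1^*$ fixes their intersection pointwise. Then each $p\in\PP\cap A_0^*$ must have an $(A_0^*,\PP)$-generic extension forcing $r\in\dot G\longleftrightarrow\pi(r)\in\dot G$ for all $r\in\PP\cap A_0^*$.

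\begin{theorem}\label{Forcing}
For every walk system and every thin relation $E$ on $\omega_1$, there is a proper forcing $\PP_E$ with the p.i.c., of size at most $2^{\omega_1}$, having $\omega_1$ many dense sets such that any filter meeting them provides a reduction of $E$ to $U$.
\end{theorem}

We begin with the side conditions. A \emph{submodel} will mean a countable $A\prec H_{\omega_2}$ containing $E$ and the walk system. Its \emph{height} is $\delta_A=A\cap\omega_1$, and $K_A$ denotes the intersection of the clubs of $\omega_1$ belonging to $A$. Thus $\delta_A\in K_A\subseteq D$. A finite set $\cS$ of submodels is a \emph{symmetric system} if
\begin{enumerate}
\item[(S1)] any $A,A'\in\cS$ of equal height are isomorphic by a map $\Psi_{A,A'}$ fixing $A\cap A'$ pointwise;
\item[(S2)] if $A,B\in\cS$ and $\delta_B<\delta_A$, then $B\in A'$ for some $A'\in\cS$ of height $\delta_A$; and
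\item[(S3)] if $A,A',B\in\cS$, $\delta_A=\delta_{A'}$ and $B\in A$, then $\Psi_{A,A'}(B)\in\cS$.
\end{enumerate}
We use the amalgamation lemma of Asper\'o and Mota \cite[lemma 2.3]{AM}. It states that if $A\in\cS$ and $\mathcal W$ is a symmetric system with $\cS\cap A\subseteq\mathcal W\subseteq A$, then
\begin{equation}\label{amalgam}
\cS\cup\{\Psi_{A,A'}(W)\mid W\in\mathcal W,\ A'\in\cS,\ \delta_{A'}=\delta_A\}\tag{$\dagger$}
\end{equation}
is a symmetric system.

Note that if $B\in A$ are submodels, then $K_B\in A$ and $K_A\subseteq K_B$. Moreover, since $\Psi_{A,A'}$ fixes the ordinals below $\delta_A$, the copy $B'=\Psi_{A,A'}(B)$ has the same height as $B$, and $K_{B'}\cap\delta_A=K_B\cap\delta_A$. By (S2) and (S3), every member of $\cS$ of height below $\delta_A$ is such a copy of a member of $\cS\cap A$.

A condition $p\in\PP_E$ consists of a symmetric system $\cS_p$ and a finite function $w_p$. The heights of the members of $\cS_p$ are the \emph{markers} of $p$. The domain of $w_p$ is a set of countable ordinals, the \emph{vertices} of $p$. To each vertex $x$, the function $w_p$ assigns a number $n_x$ and a triple $u_x=(\xi_x,\alpha_x,\alpha_x')$ with $x\le\xi_x<\alpha_x<\alpha'_x<\omega_1$. The \emph{address} of a vertex $y$ at a marker $\delta\le y$ is $\rho(\delta,y)+n_y$. We require:
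\begin{enumerate}
\item[(P1)] The intervals $[\alpha_x,\alpha_x']$ are pairwise disjoint, and no marker lies in any $(x,\alpha'_x]$.
\item[(P2)] If $A\in\cS_p$ and $\delta_A\le x$, then $\alpha_x,\alpha'_x\in K_A$.
\item[(P3)] If $y$ and $y'$ have the same address at a marker $\delta\le y,y'$, then $E_y\cap\delta=E_{y'}\cap\delta$.
\end{enumerate}
We put $q\le p$ if $\cS_q\supseteq\cS_p$, $w_q\supseteq w_p$, and
$$x\E y\ \longleftrightarrow\ u_x\U(y,n_y)$$
whenever $y$ is a vertex of $p$, $x$ is a vertex of $q$ but not of $p$, and $\alpha'_x<y$. This relation is transitive. If $p$ belongs to a submodel $A$, then adding $A$ to $\cS_p$ gives a stronger condition. We regard $E$ and the walk system as part of the structure $\PP_E$.

\begin{sublemma}\label{Step}
Let $p$ be a condition and let $A\in\cS_p$ have height $\delta$. Suppose that $x\le\xi<\delta$ and that $\xi>\lambda(\delta,y)$ for all vertices $y\ge\delta$ of $p$. Then every wide $Z\in A$ contains a pair with $\xi<\alpha<\alpha'<\delta$ such that, for all vertices $y\ge\delta$ of $p$,
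$$x\E y\ \longleftrightarrow\ (\xi,\alpha,\alpha')\U(y,n_y).$$
\end{sublemma}

\begin{proof}
Let $s$ be the set of numbers $\rho(\xi,y)+n_y$, for the vertices $y\ge\delta$ with $x\E y$. By \eqref{star}, each $\rho(\xi,y)+n_y$ is the address of $y$ at $\delta$ plus the constant $\rho(\xi,\delta)$. So (P3) shows that for every vertex $y\geq\delta$, we have $\rho(\xi,y)+n_y\in s$ if and only if $x\E y$. By lemma~\ref{Walk}, choose $(\alpha,\alpha')\in Z$ with $\xi<\alpha<\alpha'<\delta$ and $h([\alpha,\alpha',\delta])=s$. By \eqref{star} again, $h([\alpha,\alpha',y])=s$ for all these $y$.
\end{proof}

\begin{sublemma}\label{Dense}
For each $x<\omega_1$, the conditions having $x$ as a vertex are dense.
\end{sublemma}

\begin{proof}
Suppose that $x$ is not a vertex of $p$. After adding a submodel, we may assume that there is a marker above $x$. Let $\delta$ be the least one, and take $A\in\cS_p$ of height $\delta$. The intersection $K$ of the clubs $K_B$, for $B\in\cS_p\cap A$, is a club in $A$; take $K=\omega_1$ if there is no such $B$. We have $K\cap\delta\subseteq K_B$ for every $B\in\cS_p$ of height below $\delta$.

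Choose $\xi_x<\delta$ above $x$, above every ordinal less than $\delta$ occurring in $w_p$, and above $\lambda(\delta,y)$ for all vertices $y\ge\delta$. Obtain $(\alpha_x,\alpha'_x)$ from lemma~\ref{Step} with $Z=K\times K$, and let $n_x$ exceed every address occurring in $p$. Then (P1) and (P2) hold. So does (P3), since $x$ shares no address with another vertex. The new condition extends $p$, because the vertices of $p$ above $\alpha_x'$ are exactly those at or above $\delta$.
\end{proof}

\begin{sublemma}\label{Proper}
Let $A^*\prec H_\theta$ be countable with $\PP_E\in A^*$, and let $A=A^*\cap H_{\omega_2}$. Every condition $q$ with $A\in\cS_q$ is $(A^*,\PP_E)$-generic.
\end{sublemma}

\begin{proof}
Let $\mathcal D\in A^*$ be dense. Extending $q$, we may assume that $q\in\mathcal D$. We shall find $r\in\mathcal D\cap A^*$ compatible with $q$. Put $\delta=\delta_A$, fix $m<\omega$ bounding all addresses in $q$, and fix $\gamma<\delta$ above $\lambda(\delta,y)$ for all vertices $y\ge\delta$ of $q$. Call the markers of $q$ below $\delta$ \emph{old}. By (P1), the part of $w_q$ concerning vertices below $\delta$ belongs to $A$.

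\emph{Reflecting $q$.} Given a condition $r$ and a marker $\varepsilon$ of $r$, list in increasing order the markers that are at least $\varepsilon$ together with the ordinals $\alpha_y$ for vertices $y\ge\varepsilon$. Then replace each $\alpha_y$ by the four entries $y,\xi_y,\alpha_y,\alpha'_y$. Call the resulting sequence $\sigma(r,\varepsilon)$. Its \emph{shape} records which positions hold markers and which hold quadruples. The positions of the markers, of the $\alpha_y$ and of the $\alpha_y'$ are \emph{critical}. Put $\sigma=\sigma(q,\delta)$. By (P1), (P2) and (S2), each critical entry of $\sigma$ exceeds all earlier entries and belongs to $K_A$.

Let $\Sigma$ be the set of sequences $\sigma(r,\varepsilon)$ for which $r\in\mathcal D$ and
\begin{enumerate}
\item[(a)] $\cS_q\cap A\subseteq\cS_r$, the markers of $r$ below $\varepsilon$ are exactly the old markers, and $w_r\restrict\varepsilon=w_q\restrict\delta$;
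\item[(b)] $\sigma(r,\varepsilon)$ has the same shape as $\sigma$, and corresponding vertices have the same address at each old marker $\eta$ and the same trace on $\eta$; and
\item[(c)] all addresses in $r$ are at most $m$.
\end{enumerate}
Since $E$ is thin, every trace $E_y\cap\eta$ with $\eta<\delta$ belongs to $A$. So all parameters of this definition are in $A^*$, and $\Sigma\in A$. Clearly $\sigma\in\Sigma$.

Let $\ell$ be the length of $\sigma$, and put $\Sigma_\ell=\Sigma$. For $i<\ell$, let $\Sigma_i$ consist of the sequences of length $i$ that have an extension in $\Sigma_{i+1}$, where we demand uncountably many such extensions if position $i$ is critical. We claim that $\sigma\restrict i\in\Sigma_i$ for all $i$, by downward induction. Only critical $i$ need attention. For $\tau$ of length $i$, let $f(\tau)$ be the supremum of $\{\beta\mid\tau^\frown\beta\in\Sigma_{i+1}\}$ if this set is countable, and $0$ otherwise. The closure points of $f$ form a club in $A$, so $\sigma(i)$ is one of them, and hence $f(\sigma\restrict i)<\sigma(i)$. But $\sigma(i)$ belongs to the set associated with $\sigma\restrict i$, which must therefore be uncountable. This proves the claim, and in particular the empty sequence is in $\Sigma_0$.

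We now build an element of $\Sigma\cap A$ from left to right. Suppose that $\tau\in\Sigma_i\cap A$ has been chosen.
\begin{itemize}
\item If a marker comes next, then $\{\varepsilon\mid\tau^\frown\varepsilon\in\Sigma_{i+1}\}$ is an uncountable set in $A$. By lemma~\ref{Walk}, choose $\varepsilon$ in this set with $\gamma<\varepsilon<\delta$ and $\rho(\varepsilon,\delta)>m$.
\item If a quadruple comes next, choose $x,\xi\in A$ with $\tau^\frown\la x,\xi\ra\in\Sigma_{i+2}$. The first entry of $\tau$ is a marker above $\gamma$, so $\gamma<x\le\xi$. The set of $(\alpha,\alpha')$ with $\tau^\frown\la x,\xi,\alpha,\alpha'\ra\in\Sigma_{i+4}$ is wide and belongs to $A$. Choose a pair from it by applying lemma~\ref{Step} to $q$.
\end{itemize}
By elementarity, the completed sequence is $\sigma(r,\varepsilon_0)$ for some $r\in\mathcal D\cap A$ satisfying (a)--(c). Call the markers and vertices listed in it \emph{new}.

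\emph{Amalgamating.} Define $s$ by taking $w_s=w_q\cup w_r$ and letting $\cS_s$ be the system \eqref{amalgam} formed from $\cS=\cS_q$ and $\mathcal W=\cS_r$. Below $\delta$, the markers and vertices of $s$ are those of $r$. From $\delta$ on, they are those of $q$. So (P1) holds.

For (P2), the submodels of height at least $\delta$ belong to $\cS_q$ and constrain only vertices of $q$. Any other $B\in\cS_s$ has the form $\Psi_{A,A'}(W)$, with $W\in\cS_r$ and $A'\in\cS_q$ of height $\delta$. The vertices below $\delta$ obey (P2) for $B$ because $K_B\cap\delta=K_W\cap\delta$. The remaining vertices obey it because $K_{A'}\subseteq K_B$.

For (P3), consider a marker $\varepsilon$ of $s$. If $\varepsilon\ge\delta$, then only vertices of $q$ are involved. If $\varepsilon$ is old, then by (b) each new vertex has the same address and trace at $\varepsilon$ as a vertex of $q$, so (P3) for $q$ applies. Suppose that $\varepsilon$ is new. By \eqref{star}, the address at $\varepsilon$ of any vertex $y\ge\delta$ is its address at $\delta$ plus $\rho(\varepsilon,\delta)$. This exceeds $m$, and so it differs from the address of every vertex of $r$. Two vertices $y,y'\ge\delta$ sharing an address at $\varepsilon$ also share one at $\delta$, so they have the same trace on $\delta$ and hence on $\varepsilon$. For two vertices of $r$, we use (P3) for $r$.

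Thus $s$ is a condition. It extends $r$, since the added vertices lie above all vertices of $r$. To see that it extends $q$, let $x$ be a new vertex and let $y$ be a vertex of $q$ with $\alpha'_x<y$. By (a), the vertices of $q$ below $\delta$ are less than $x$, so $y\ge\delta$. The required equivalence is then the one secured by lemma~\ref{Step}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{Forcing}]
Lemma~\ref{Proper} shows that $\PP_E$ is proper, and the bound on its size is clear. A filter meeting the dense sets of lemma~\ref{Dense} assigns $n_x$ and $u_x$ to every $x<\omega_1$, and the triples are distinct by (P1). If $y$ is a vertex of a condition $p$ in the filter, then the equivalence demanded of a reduction can fail for $y$ only at the finitely many vertices of $p$.

For the p.i.c., let $\pi:A_0^*\cong A_1^*$ and $p\in\PP_E\cap A_0^*$ be given, and put $A_i=A_i^*\cap H_{\omega_2}$. Define $q$ by $w_q=w_p$ and $\cS_q=\cS_p\cup\pi[\cS_p]\cup\{A_0,A_1\}$. This system is an instance of \eqref{amalgam}, and (P2) holds for the copied submodels as above. So $q$ is a condition below $p$, and it is generic by lemma~\ref{Proper}. If $r\in\PP_E\cap A_0^*$, then $w_{\pi(r)}=w_r$. By (S3), a condition below $q$ therefore extends $r$ if and only if it extends $\pi(r)$. Hence $q$ forces $r\in\dot G\longleftrightarrow\pi(r)\in\dot G$.
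\end{proof}

\begin{corollary}\label{Iteration}
Fix a walk system. Under $\PFA$, every thin relation on $\omega_1$ has a reduction to $U$. Under $\GCH$, there is a proper $\aleph_2$-c.c.\ forcing extension in which this is so.
\end{corollary}

\begin{proof}
The first statement is immediate. For the second we use Shelah's iteration theorem (\cite[chapter VIII, \S2]{ShP}; see also \cite{Abr}): under CH, a countable-support iteration of p.i.c.\ forcings of length at most $\omega_2$ is proper and $\aleph_2$-c.c., and it preserves CH if its length is less than $\omega_2$. Iterate the forcings $\PP_E$ for $\omega_2$ steps. The iterands have size at most $\aleph_2$ and $2^{\omega_1}=\aleph_2$ holds throughout, so the usual bookkeeping treats every thin relation on $\omega_1$ appearing at an intermediate stage. By the chain condition, every thin relation on $\omega_1$ in the final model appears at such a stage, and it is thin there because $\omega_1$ is preserved. A reduction remains one in any larger model.
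\end{proof}

\begin{theorem}\label{Universal}
If $\PFA$ holds, then every countable model of $\ZFC$ or $\PA$ has a universal $\omega_1$-like elementary top-extension. The same conclusion can be forced over any model of $\GCH$ without collapsing cardinals.
\end{theorem}

\begin{proof}
Fix a walk system using ladders. By corollary~\ref{Iteration}, we may assume that every thin relation on $\omega_1$ reduces to $U$. The relation $U$ is thin by lemma~\ref{Thin}. So by lemma~\ref{Tree}, any countable model has a nonstandard $\omega_1$-like elementary top-extension $N$ representing $U$. Given a thin acyclic relation, add isolated points if necessary to make its domain $\omega_1$. Lemma~\ref{Reduction} then embeds it into $N$.
\end{proof}

The model $N$ in this proof is constructed in $\ZFC$, and only the embeddings come from forcing. Combining this observation with the diagonalization of \cite{FGH} gives the following.

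\begin{theorem}\label{Diamond}
Assume that $\diamondsuit$ holds and $\ZFC$ is consistent.
\begin{enumerate}
\item For every $\omega_1$-like model $N$, some $\omega_1$-like $M\models\ZFC$ does not embed into $N$.
\item There are $\omega_1$-like $M,N\models\ZFC$, neither embedding into the other, that embed into each other in a proper forcing extension.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a walk system using ladders, and consider the construction in lemma~\ref{Tree} of a model representing $U$. Before forming $M_{\alpha+1}$, we may expand $\la M_\alpha,X_t\ra_t$ by one more Cohen class $Y$, generic over this structure. There are continuum many choices of $Y$, and $Y$ will be the trace on $M_\alpha$ of an element of $M_{\alpha+1}$. Arrange that the universes of the models $M_\alpha$ are countable ordinals.

For (1), take $N$ to have universe $\omega_1$. Whenever the $\diamondsuit$-sequence at $\delta$ codes a map $j:M_\delta\to N$, choose $Y$ different from all the sets $\{u\in M_\delta\mid j(u)\in^N v\}$, for $v\in N$. Only countably many sets have this form, since $N$ is thin. Then $j$ does not extend to an embedding of $M_{\delta+1}$ into $N$, because the element with trace $Y$ has no possible image. Any embedding of $M$ into $N$ would have such a restriction guessed at some $\delta$, so there is none.

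For (2), build two chains simultaneously, letting the $\diamondsuit$-sequence guess a direction as well as a map. If it guesses $j:M_\delta\to N_\delta$, construct $N_{\delta+1}$ first. Every trace on $N_\delta$ of an element of the eventual model $N$ is the trace of an element of $N_{\delta+1}$, so we can choose $Y$ as in (1). Treat the other direction symmetrically. The resulting models $M$ and $N$ are incomparable, and both are nonstandard and represent $U$. Now force with $\PP_{\in^M}$ and then with $\PP_{\in^N}$, and apply lemma~\ref{Reduction} twice.
\end{proof}

\section{Embedding into the constructible universe}

A transitive $\omega_1$-like model $M$ has height $\omega_1$, and so $L^M=L_{\omega_1}$. To make this model absorb all the others, we shall use a walk system whose relation $U$ is constructible.

\begin{theorem}\label{Transitive}
If there is an inaccessible cardinal, then there is a forcing extension of $L$ in which $L_{\omega_1}\models\ZFC$ and every thin well-founded relation embeds into $L_{\omega_1}$. In this extension, every transitive $\omega_1$-like model of $\ZFC$ embeds into its own constructible universe and into every other such model.
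\end{theorem}

\begin{proof}
Work in $L$, and let $\kappa$ be the least inaccessible cardinal. It is not weakly compact. So by Jensen's theorem \cite[theorem 6.1]{Jen}, there are a stationary set $S\subseteq\kappa$ of limit ordinals and clubs $C_\beta\subseteq\beta$, for limit $\beta<\kappa$, such that no limit point of $C_\beta$ below $\beta$ lies in $S$. Put $C_{\beta+1}=\{\beta\}$. Splitting $S$ into countably many stationary pieces, choose $h:\kappa\to[\omega]^{<\omega}$ taking each value on a stationary subset of $S$.

Force with the L\'evy collapse $\mathrm{Coll}(\omega,{<}\kappa)$. This makes $\kappa=\omega_1$ and preserves $\GCH$, and being $\kappa$-c.c., it preserves the stationary subsets of $\kappa$. Next shoot a club $D$ through $S$ with countable closed conditions. This forcing adds no reals and preserves the stationary subsets of $S$ \cite{BHK}, and it preserves $\GCH$. Now $\la C_\beta\ra_\beta$, $D$ and $h$ form a walk system. Finally, force as in corollary~\ref{Iteration}, so that every thin relation on $\omega_1$ reduces to its relation $U$.

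The definition of $U$ uses only $\la C_\beta\ra_\beta$ and $h$, which belong to $L$. For each point $v$, the set of $U$-predecessors of $v$ is therefore a constructible subset of $L_\kappa$ of bounded rank, and so it is an element of $L_\kappa$. Hence $L_\kappa$ represents $U$, with $a$ the identity and $b(v)$ this set of predecessors. By lemma~\ref{Reduction}, every thin well-founded relation embeds into $L_\kappa$. In particular, any transitive $\omega_1$-like $M$ embeds into $L_\kappa=L^M$, which is a submodel of every other transitive $\omega_1$-like model.
\end{proof}

One further Cohen real destroys this situation. Hamkins \cite{Ham} already noted that forcing can prevent embeddings into $L$. The argument below uses Todorcevic's device \cite{Tod87} of composing a Cohen real with a characteristic of walks.

\begin{theorem}\label{Cohen}\
\begin{enumerate}
\item If there is an inaccessible cardinal, then in a forcing extension of $L$, some transitive $\omega_1$-like model of $\ZFC$ does not embed into its own constructible universe.
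\item If $\ZFC$ is consistent, then after adding a Cohen real, some nonstandard $\omega_1$-like model of $\ZFC$ does not embed into its own constructible universe.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases we first obtain a walk system, an $\omega_1$-like model $K\models\ZFC+V{=}L$, an increasing sequence $\la k_n\mid n<\omega\ra$ cofinal in $\omega^K$, elements $a_\alpha\in K$, and functions $b_\beta\in K$ with values in $\omega^K$, such that
$$b_\beta(a_\alpha)=k_{\rho(\alpha,\beta)}\qquad\text{for all }\alpha<\beta<\omega_1.$$
For (1), work in the model of theorem~\ref{Transitive}, with $K=L_\kappa$, $k_n=n$, $a_\alpha=\alpha$ and $b_\beta=\rho(\cdot,\beta)$. For (2), use ladders, start from a countable model of $\ZFC+V{=}L$, and apply lemma~\ref{Tree} to the restrictions of the functions $\alpha\mapsto k_{\rho(\alpha,\beta)}$. This tree has countable levels by lemma~\ref{Thin}.

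Let $c$ be $V$-generic for $(2^{<\omega})^K$, a countable atomless forcing. Then $K[c]$ is an $\omega_1$-like model of $\ZFC$ whose constructible universe is $K$. Suppose that some condition forces that $\dot\jmath$ embeds $K[c]$ into $K$. Since the forcing is countable, a single stronger condition $q$ decides $\dot\jmath(a_\alpha)$ for all $\alpha$ in an uncountable set $Z\in V$. By lemma~\ref{Walk}, there is $\beta$ such that $\rho(\cdot,\beta)$ is unbounded on $Z\cap\beta$. Let $\dot y$ name the element $\{u\mid c(b_\beta(u))=1\}$ of $K[c]$, and extend $q$ to $q'$ deciding $\dot\jmath(\dot y)$. For each $\alpha\in Z\cap\beta$, the condition $q'$ decides whether $\dot\jmath(a_\alpha)\in\dot\jmath(\dot y)$, and so it decides $c(k_{\rho(\alpha,\beta)})$. This is impossible, since some of these coordinates lie beyond the length of $q'$.
\end{proof}

Our last theorem shows that counterexamples to statement (3) of theorem~\ref{Hamkins} depend essentially on the axiom of choice. We use Solovay's theorems that under $\AD$, the cardinal $\omega_1$ is measurable, every real has a sharp, and every subset of $\omega_1$ is constructible from a real; see \cite[\S28]{Kan}.

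\begin{theorem}\label{Sharps}
Assume $\mathrm{ZF}$ and that $\omega_1$ is regular. Let $M$ and $N$ be $\omega_1$-like models of $\ZFC$ with universe $\omega_1$, and suppose that ${\in^M}\in L[z]$ for a real $z$ such that $z^\sharp$ exists. Then $M$ embeds into $N$ if and only if $\Ord^M$ order-embeds into $\Ord^N$. In particular, $M$ embeds into $L^M$. Under $\AD$, this applies to all well-orderable $\omega_1$-like models of $\ZFC$.
\end{theorem}

\begin{proof}
If $j$ is an embedding, then $\theta\mapsto\operatorname{rank}^N(j(\theta))$ order-embeds the ordinals. For the converse we use lemma~\ref{Tags}. Its proof needs no choice here, since the universes are well-ordered and the regularity of $\omega_1$ ensures that countable sets are bounded in rank. Divide $M$ into blocks along a cofinal $\omega_1$-sequence of ranks, and let $g$ be the rank function of $M$ followed by the given order embedding.

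Enumerate the Skolem terms of $L[z]$ as $t_k$, for $k<\omega$. Each $x<\omega_1$ has the form $t_k(\vec\xi\,)$ for an increasing tuple $\vec\xi$ of countable Silver indiscernibles, and we use the least such representation. The relation $\in^M$ is given by a term in a fixed tuple $\vec\eta$ of countable indiscernibles and finitely many uncountable ones. So whether $t_i(\vec\xi\,)\in^M t_{i'}(\vec\xi')$ depends only on $i$, $i'$ and the order pattern of the entries of $\vec\xi$, $\vec\xi'$ and $\vec\eta$. Let $e_k$ be the finite table recording the answers for all $i,i'\le k$.

Fix an increasing sequence $\la o_\xi\mid\xi<\omega_1\ra$ of ordinals of $N$, and give $x=t_k(\vec\xi\,)$ the tag $\la k,e_k,o_{\vec\xi},o_{\vec\eta}\ra$. Given two tags, $N$ can compute the order pattern of their ordinals and look up the answer in the table with the larger index. So lemma~\ref{Tags} applies. The remaining assertions follow because $L^M$ has the same ordinals as $M$, and by Solovay's theorems.
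\end{proof}

\section{Questions}

Theorem~\ref{Transitive} makes all transitive $\omega_1$-like models comparable, while theorem~\ref{Universal} provides only a greatest element among the nonstandard ones. The remaining case is question 8 of \cite{FGH}, which we may phrase in the positive direction.

\begin{question}
Is it consistent with $\ZFC+\mathrm{Con}(\ZFC)$ that any two $\omega_1$-like models of $\ZFC$ are comparable?
\end{question}

By lemma~\ref{Reduction} and corollary~\ref{Iteration}, it would suffice to find a model of $\GCH+\mathrm{Con}(\ZFC)$ with a walk system whose relation $U$ is represented by every $\omega_1$-like model of $\ZFC$ in the resulting extension, all these models being nonstandard. We see no way to arrange this.

Our forcing adds reals, and our proof that universal models can fail to exist uses the full strength of $\diamondsuit$.

\begin{question}
Is the existence of a universal $\omega_1$-like model consistent with the continuum hypothesis?
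\end{question}

\end{document}
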